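\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{thmintro}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\q}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
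\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Modular smooth duals]{Modular smooth duals of inner forms of $\GL_n$ and $\SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20C08, 20G43}

\begin{abstract}
Let $D$ be a central division algebra of degree $d$ over a non-archimedean local field of residual characteristic $p$, and let $R$ be an algebraically closed field of characteristic $\ell\neq p$. We prove that every block of the Hecke algebra of $\GL_m(D)$ over $R$ is stratified equivalent to the coordinate algebra of an extended quotient.

For $\SL_m(D)$, the description of the smooth dual by twisted extended quotients holds if and only if $\ell\nmid md$ or $\ell>m$. In that range it again comes from a stratified equivalence.
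\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a finite group $W$ act on an algebraic torus $T$. The extended quotient $T\q W$ is obtained from $T/W$ by replacing the orbit of each point $t$ with the set of irreducible complex characters of the isotropy group $W_t$. Projective characters give the twisted extended quotients $(T\q W)_\natural$, see the Appendix. For a complex torus, $T\q W$ is the spectrum of the algebra $\cO(T)\rtimes W$. In positive characteristic the extended quotient still makes sense, but the crossed product may have fewer simple modules.

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $D$ be a central division $F$-algebra of dimension $d^2$, and put
\[
G=\GL_m(D),\qquad G^\sharp=\SL_m(D),\qquad n=md .
\]
Aubert, Baum, Plymen and Solleveld \cite{ABPS1} showed, by means of stratified equivalences of Hecke algebras, that the Bernstein components of $G$ are extended quotients and that those of $G^\sharp$ are twisted extended quotients. Solleveld \cite{Sol} later obtained such bijections for all reductive $p$-adic groups.

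These results concern complex representations, and they rest on affine or graded Hecke algebras. In positive characteristic the affine Hecke algebra of a type does not suffice. Its parameters are roots of unity, and it misses the irreducible representations whose cuspidal support is not supercuspidal. In this paper we determine exactly in which characteristics different from $p$ the description of \cite{ABPS1} remains true.

Let $R$ be an algebraically closed field of characteristic $\ell\neq p$, where $\ell=0$ is allowed. All representations are smooth and over $R$. An inertial class $\fs$ of supercuspidal pairs of $G$ gives a torus $T_\fs$ over $R$, a finite group $W_\fs$, a set $\Irr^\fs(G)$ of irreducible representations, and ideals $\cH(G)^\fs$ and $\cH(G^\sharp)^\fs$ of the Hecke algebras. An inertial class $\ft$ of supercuspidal pairs of $G^\sharp$ likewise gives $T_\ft$, $W_\ft$ and $\Irr^\ft(G^\sharp)$.

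\begin{thmintro}\label{thm:A}
\begin{enumerate}[\rm(1)]
\item For every $\ell\neq p$, the algebra $\cH(G)^\fs$ is stratified equivalent to the commutative algebra $\cO(T_\fs\q W_\fs)$. This gives a bijection
\[
\Irr^\fs(G)\longleftrightarrow T_\fs\q W_\fs .
\]
\item Suppose that $\ell\nmid n$ or $\ell>m$. Then $\cH(G^\sharp)^\fs$ is stratified equivalent to a twisted crossed product $\cO(T_\fs\q W_\fs)^1\rtimes_\kappa\bX$. For every $\ft$ this gives a family of $2$-cocycles $\natural$ and a bijection
\[
\Irr^\ft(G^\sharp)\longleftrightarrow(T_\ft\q W_\ft)_\natural .
\]
\item In both cases, a point above $t$ corresponds to a representation with supercuspidal support $t\otimes\xi$. Here $\xi$ is an explicit unramified character, which is trivial on the centre of the group and whose values are powers of $\sqrt q$.
\end{enumerate}
\end{thmintro}

The superscript $1$ means that a uniformizer of $F$ is made to act trivially, and $\bX$ is a finite group scheme of characters of $F^\times$. If $\ell\nmid n$, it is an ordinary finite abelian group. For $\ell>0$ the characters $\xi$ lie in a finite group, so the next result shows that the hypothesis in (2) is optimal, for every $F$, $D$ and $m$.

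\begin{thmintro}\label{thm:B}
Suppose that $\ell\mid n$ and $\ell\le m$. There is an inertial class $\ft$ of $G^\sharp$ with the following property. For no family of $2$-cocycles $\natural$ and no finite group $\Xi$ of unramified characters does there exist a bijection $\Irr^\ft(G^\sharp)\leftrightarrow(T_\ft\q W_\ft)_\natural$ under which every point above $t$ corresponds to a representation with supercuspidal support in $t\otimes\Xi$.
\end{thmintro}

Some comments are in order.

\noindent$\bullet$ No banality assumption is made: $q$ may have any order modulo $\ell$.

\noindent$\bullet$ If $\ell\nmid|W_\fs|$, then $\cO(T_\fs\q W_\fs)$ may be replaced by $\cO(T_\fs)\rtimes W_\fs$ throughout Theorem \ref{thm:A}. Algebras of this kind are the ones used in \cite{ABPS1}.

\noindent$\bullet$ The stratified equivalence in (2) persists in the range of Theorem \ref{thm:B} as long as $\ell\nmid q-1$. The surplus of representations is then accounted for by infinitesimal isotropy groups in $\bX$. If $\ell\le m$ and $\ell\mid\gcd(n,q-1)$, we prove Theorem \ref{thm:B} but do not obtain a model for $\cH(G^\sharp)^\fs$.

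\noindent$\bullet$ The existence of a bijection of sets as in (1) also follows from the classification by multisegments of M\'inguez and S\'echerre \cite{MS1}. The new part of (1) is the equivalence of algebras. For $\SL_2(F)$ and $\ell=2$, Theorem \ref{thm:B} can be read off from the work of Henniart and Vign\'eras \cite{HV}. A similar extra splitting for finite special linear groups was determined by Kleshchev and Tiep \cite{KT}.

\medskip
\noindent\emph{Outline of the proof.}
\begin{itemize}
\item Step 1: Modulo a nilpotent ideal, $\cH(G)^\fs$ is Morita equivalent to a tensor product of affine $q$-Schur algebras, compatibly with twists by characters. For the unipotent block of $\GL_n(F)$ such a Morita equivalence is due to Vign\'eras \cite{Vig}. We deduce the general case from its counterpart for finite groups \cite{BDK}.
\item Step 2: At every value of the parameter and in every characteristic, the affine $q$-Schur algebra is stratified equivalent to the coordinate algebra of the extended quotient. We use Xi's description \cite{Xi} of Lusztig's asymptotic ring. The idea of using that ring for such equivalences comes from Baum and Nistor \cite{BN}.
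\item Step 3: As in \cite{ABPS1}, we pass to $G^\sharp$ by taking invariants under twists. Characters of $\ell$-power order do not exist over $R$, and their place is taken by gradings.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Fix $\sqrt q\in R$ and a uniformizer $\varpi$ of $F$. If $\ell=0$, an $\ell$-group means the trivial group. Put $G_k=\GL_k(D)$ and let $\val:G_k\to\Z$ be the valuation of the reduced norm. For $H\subset G$ we write $H^\sharp=H\cap G^\sharp$, and we regard characters of $F^\times$ as characters of $H$ via $\Nrd$. Normalized parabolic induction is denoted by $I_P^G$ or $\times$, and the Jacquet functor by $r_P^G$. An irreducible representation is supercuspidal if it is not a subquotient of a representation induced from an irreducible representation of a proper Levi subgroup. An inertial class of $G$ can be written as
\[
\fs=[L,\omega]_G,\qquad L=\prod\nolimits_iG_{m_i}^{e_i},\qquad\omega=\bigotimes\nolimits_i\rho_i^{\otimes e_i},
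\]
with the $\rho_i$ supercuspidal and pairwise inertially inequivalent. Put $M=\prod_iG_{m_ie_i}$ and $\fs_M=[L,\omega]_M$. Let $P\supset L$ be the standard parabolic subgroup.

We use the following results.
\begin{enumerate}[(P1)]
\item Every irreducible representation of $G$ has a unique supercuspidal support \cite{MS1}, and $\Rep(G)=\prod_\fs\Rep^\fs(G)$ \cite{SS}.
\item A product $\pi_1\times\dots\times\pi_r$ of irreducible representations with inertially disjoint cuspidal supports is irreducible \cite[\S4.2]{MS2}.
\item For $K$ compact and open, $\cH(G,K)$ is a finite module over its centre, which is a finitely generated $R$-algebra (\cite{DHKM}; for $\ell=0$ this is due to Bernstein).
\item For a Levi subgroup $H$, the restriction to $H^\sharp$ of an irreducible representation of $H$ is semisimple of finite length. Every irreducible representation of $H^\sharp$ occurs in such a restriction, and determines the representation of $H$ up to a twist by a character of $F^\times$ \cite[\S2--3]{HV}.
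\end{enumerate}
By (P4), the supercuspidal representations of $L^\sharp$ are the constituents of those of $L$.

We realize induced representations on functions on $G^\sharp$, so that $I_P^G(V\otimes\gamma)=I_P^G(V)\otimes\gamma$ for characters $\gamma$ of $F^\times$. Every permutation $w$ of equal-sized blocks of a Levi subgroup is conjugation by some $\dot w\in G^\sharp$. Indeed, for a transposition one multiplies the permutation matrix by $-1$ on one of the two blocks.

Let $\Gamma$ be a discrete quotient of $F^\times$, written additively. A \emph{$\Gamma$-grading} of a representation is a decomposition $V=\bigoplus_{c\in\Gamma}V_c$ with $gV_c=V_{c+\Nrd g}$. Gradings pass to tensor products, induced representations and Jacquet modules. If $\Gamma$ is a finite $\ell$-group, a central idempotent $z=\sum z_c$ of a $\Gamma$-graded algebra has degree $0$, because $z=z^{|\Gamma|}=\sum z_c^{|\Gamma|}$. Hence the projections onto blocks preserve such gradings.

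\begin{lem}\label{lem:ind}
Let $Q,Q'$ be parabolic subgroups with Levi factor $M$. Then $I_Q^G:\Rep^{\fs_M}(M)\to\Rep^\fs(G)$ is an equivalence. There is a natural isomorphism $j:I_{Q'}^G\to I_Q^G$ on $\Rep^{\fs_M}(M)$, which commutes with twists by characters of $F^\times$ and preserves gradings by finite $\ell$-groups.
\end{lem}

\begin{proof}
Let $r$ be $r_Q^G$ followed by the projection onto $\Rep^{\fs_M}(M)$. It is exact and left adjoint to $I_Q^G$. In the geometric lemma only the trivial double coset contributes to $\fs_M$, so $rI_Q^G\cong\mathrm{id}\cong rI_{Q'}^G$. By (P2) every $\pi\in\Irr^\fs(G)$ is induced from $\Irr^{\fs_M}(M)$, so $r(\pi)\neq0$. Hence the unit $V\to I_Q^G\,rV$, which $r$ turns into an isomorphism, is an isomorphism. Let $j$ be the unit at $I_{Q'}^G(\cdot)$. It is built from block projections and from integration over a unipotent subgroup of $G^\sharp$, which gives the last claims.
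\end{proof}

\section{Bernstein tori and their gradings}\label{sec:tori}

Let $\rho$ be a supercuspidal representation of $G_k$ and let $\rho^0$ be an irreducible constituent of its restriction to $G_k^0=\ker(\val)$. The $\Z$-graded representation
\[
\cP_\rho=\ind_{G_k^0}^{G_k}\rho^0
\]
depends, up to isomorphism, only on the inertial class of $\rho$. It is the representation compactly induced from a maximal simple type in $\rho$. By \cite[\S3]{MS2} its endomorphism algebra is $R[x^{\pm1}]$, where $x$ is homogeneous and its degree generates the image under $\val$ of the stabilizer of $\rho^0$. Specializing $x$ gives each unramified twist of $\rho$ exactly once.

Write $T=T_\fs$ and $W=W_\fs=\prod_iS_{e_i}$. Then
\[
\cP_L=\bigotimes\nolimits_i\cP_{\rho_i}^{\otimes e_i}\quad\text{satisfies}\quad\End_L(\cP_L)=\cO(T)=R[x_{ij}^{\pm1}:1\le j\le e_i],
\]
and $t\in T$ is the representation $\omega_t=\cP_L\otimes_{\cO(T)}R_t$. The units of $\cO(T/W)$ are the nonzero scalar multiples of Laurent monomials in the elements $\prod_jx_{ij}$. The central element $\varpi$ acts on $\cP_L$ by such a unit. For an algebra $B$ in which $\varpi$ defines a central element we put $B^1=B/(\varpi-1)$, and we let $T^1\subset T$ be the locus $\varpi=1$.

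Let $U$ be the cyclic group of roots of unity of $\ell$-power order in $F$. The choice of $\varpi$ gives a projection $F^\times\to\Z\times U$, through which every smooth character of $\ell$-power order factors. Let $G_k^{00}$ be the kernel of $G_k^0\to U$. Since $U$ is cyclic, $\rho^0|_{G_k^{00}}$ is multiplicity free. Let $U_\rho\subset U$ be the stabilizer of its constituents. Then $\rho^0$ is induced from the preimage of $U_\rho$, so $\cP_\rho$ is graded by $\Z\times U/U_\rho$. The homogeneous components are exactly the irreducible $G_k^{00}$-subrepresentations of the $\Z$-homogeneous components. Consequently $x$ is homogeneous for the finer grading, and so is every isomorphism $\cP_\rho\otimes\gamma\to\cP_{\rho\otimes\gamma}$. Put
\[
U_\fs=\prod\nolimits_iU_{\rho_i}\subset U,\qquad\Gamma=(\Z/n\Z)_\ell\times U/U_\fs ,
\]
where $(\Z/n\Z)_\ell$ is the largest quotient of $\ell$-power order. Then $\cP_L$ and $\cO(T)$ are $\Gamma$-graded, $\deg x_{ij}$ depends only on $i$, and $\varpi$ has degree $0$. As the centre acts by scalars, $U_\fs\supset U^n$. In particular $\Gamma=0$ if $\ell\nmid n$.

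Let $X$ be the group of characters $\gamma:F^\times\to R^\times$ with $\gamma(\varpi)^n=1$ and $\fs\otimes\gamma=\fs$. It is finite by (P4), and its order is prime to $\ell$. Each $\gamma\in X$ permutes the inertial classes of the $\rho_i$, preserving the $e_i$, and so defines a permutation $w_\gamma$ of the blocks of $M$. Thus $X$ acts on $T$ by $\gamma t=w_\gamma(\omega_t\otimes\gamma)$. Put
\[
X^L=\{\gamma:w_\gamma=1\},\qquad X^0=\{\gamma:\omega\otimes\gamma\cong\omega\}.
\]
The group $X^L$ acts by translations, and all its isotropy groups equal $X^0$.

Choose isomorphisms $b_{\gamma,i}:\cP_{\rho_i}\otimes\gamma\to\cP_{\rho_{\gamma(i)}}$. Let $b_\gamma$ be the operator $\bigotimes_ib_{\gamma,i}^{\otimes e_i}$ on $\cP_L$, with $b_1=1$. It intertwines $l\in L^\sharp$ with $w_\gamma(l)$, and $b_\gamma b_\delta b_{\gamma\delta}^{-1}$ is a unit of $\cO(T/W)$. Modulo the degrees of such units, $\gamma\mapsto\deg b_\gamma\in\Gamma$ is therefore a homomorphism, and it vanishes because $\ell\nmid|X|$. After multiplying the $b_{\gamma,i}$ by powers of $x$, we may assume that every $b_\gamma$ has $\Gamma$-degree $0$.

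\section{Hecke algebras and Schur algebras}\label{sec:hecke}

Put $\cP=I_P^G(\cP_L)$. We first recall what the theory of types gives when $\omega=\rho^{\otimes e}$. There are a compact open subgroup $J\subset G$, a normal pro-$p$ subgroup $J^1$ with quotient a finite general linear group $\cG$, a $\beta$-extension $\Lambda$ of $J$, and a supercuspidal representation $\varsigma$ of a smaller finite general linear group. Let $\MM=\varsigma^{\times e}$ be the induced representation of $\cG$. Let $\bK$ be the exact functor $\Hom_{J^1}(\Lambda,\cdot)$, and let $\bS(V)$ be the direct summand of $\bK(V)$ with the same supercuspidal support as $\MM$. The following facts are in \cite[\S2--5]{MS2}, \cite[\S5--6]{MS1} and \cite[\S5]{SS}.
\begin{enumerate}[(T1)]
\item As $\Z$-graded representations, $\cP\cong\ind_J^G(\Lambda\otimes\MM)$. The endomorphism algebra $\HH$ of $\cP$, acting on the right, is the affine Hecke algebra of $\GL_e$. It is generated by $\cO(T)$ and the finite Hecke algebra $\HH_0=\End_\cG(\MM)$, whose generators satisfy
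\[
(\tau_j+1)(\tau_j-q^f)=0,\qquad\tau_jx_j\tau_j=q^fx_{j+1}.
\]
Here $f>0$ is a multiple of the $\Z$-degree of $x$.
\item $\bK$ commutes with parabolic induction and restriction, and $\bK(\rho)$ is a direct sum of Galois conjugates of $\varsigma$.
\item If a cuspidal irreducible representation has a supercuspidal support consisting of $h$ unramified twists of $\rho$, then its image under $\bK$ contains the nondegenerate subquotient of $\varsigma^{\times h}$.
\end{enumerate}
Using the involution $\tau_j\mapsto-q^f\tau_j^{-1}$, $x_j\mapsto x_j^{-1}$ if necessary, we arrange that $\tau_j$ acts by $q^f$ on the line of Whittaker vectors in $\MM$. For a partition $\lambda$ of $e$, with Young subgroup $S_\lambda$, put
\[
c_\lambda=\sum\nolimits_{w\in S_\lambda}\tau_w,\qquad\MM_\lambda=\{u\in\MM:u\tau_j=q^fu\text{ whenever }s_j\in S_\lambda\}.
\]
These are the divided powers of Brundan, Dipper and Kleshchev, who prove the following \cite[\S3.4]{BDK}.
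\begin{enumerate}[(T4)]
\item[(T4)] $\bigoplus_\lambda\MM_\lambda$ is a projective generator for $R[\cG]/\mathrm{Ann}(\MM)$. Moreover $\Hom_\cG(\MM_\lambda,\MM)\cong c_\lambda\HH_0$, with the inclusion corresponding to $c_\lambda$.
\end{enumerate}

For general $\fs$, Lemma \ref{lem:ind} shows that $\HH=\End_G(\cP)$ is a tensor product of such algebras, with parameters $q^{f_i}$. Its centre is $\cO(T/W)$. We let $\lambda=(\lambda_i)$ run over the tuples of partitions of the $e_i$ and put
\[
\TT=\bigoplus\nolimits_\lambda c_\lambda\HH,\qquad S=\End_\HH(\TT).
\]
Up to Morita equivalence, $S$ is a tensor product of affine $q$-Schur algebras \cite{Gre}.

Let $K$ be an open pro-$p$ subgroup of $G$ with $\pi^K\neq0$ for all $\pi\in\Irr^\fs(G)$. The unital algebra $A=e_K\cH(G)^\fs e_K$ is Morita equivalent to $\cH(G)^\fs$. Statements about stratified equivalence of $\cH(G)^\fs$ refer to $A$.

\begin{thm}\label{thm:schur}
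\begin{enumerate}[\rm(a)]
\item Each of the $\HH$-modules $\cP^K$ and $\TT$ is a direct summand of a finite sum of copies of the other.
\item The map $A\to\bar A:=\End_\HH(\cP^K)$ is surjective, with nilpotent kernel.
\end{enumerate}
Hence $\mathcal M=\Hom_\HH(\TT,\cP^K)$ is a Morita equivalence between $\bar A$ and $S$.
\end{thm}

\begin{proof}
Every $\pi\in\Irr^\fs(G)$ is a subquotient of $\cP$. So the kernel in (b) lies in the Jacobson radical of $A$, which is nilpotent by (P3).

We have $\cP^K=\Hom_G(\cQ,\cP)$ for the finitely generated projective generator $\cQ=\cH(G)^\fs e_K$. The remaining assertions do not depend on the choice of such a generator, and they are stable under tensor products. By Lemma \ref{lem:ind} we may assume that $\omega=\rho^{\otimes e}$.

The restriction of $\cP_\rho$ to $\ker(\val)$ is a direct sum of summands of $\rho$. Hence, by (T2), $\bS(\cP)$ is a direct sum of copies of $\MM$. Frobenius reciprocity gives $\Hom_\cG(\MM,\bS\cP)=\HH$, so evaluation is an isomorphism
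\begin{equation}\label{eq:SP}
\MM\otimes_{\HH_0}\HH\cong\bS(\cP).
\end{equation}
Let $\cC$ be the category of those $V\in\Rep^\fs(G)$ for which $\mathrm{Ann}(\MM)$ kills $\bS(V)$. It is closed under subquotients and direct sums, and it contains $\cP$. Let $\cP_\lambda\subset\cP$ be the common $q^f$-eigenspace of the $\tau_j$ with $s_j\in S_\lambda$. By (T1) it equals $\ind_J^G(\Lambda\otimes\MM_\lambda)$, so
\[
\Hom_G(\cP_\lambda,V)=\Hom_\cG(\MM_\lambda,\bS V).
\]
By (T4) this functor is exact on $\cC$. Every $\pi\in\Irr^\fs(G)$ has a Jacquet module with a cuspidal quotient, so $\bS(\pi)\neq0$ by (T2) and (T3). Thus $\bigoplus_\lambda\cP_\lambda$ is a finitely generated projective generator of $\cC$.

Since $\HH$ is free over $\HH_0$, (T4) and \eqref{eq:SP} give $\Hom_G(\cP_\lambda,\cP)=c_\lambda\HH$. Passing to eigenspaces, we get
\[
\Hom_G(\cP_\lambda,\cP_\mu)=\Hom_\HH(c_\mu\HH,c_\lambda\HH).
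\]
So $\Hom_G(\cdot,\cP)$ is fully faithful on the finitely generated projective objects of $\cC$, and it sends $\bigoplus\cP_\lambda$ to $\TT$. The largest quotient $\bar\cQ$ of $\cQ$ that lies in $\cC$ is another such generator, and it is sent to $\cP^K$. This proves (a). Finally $\End_G(\cQ)\to\End_G(\bar\cQ)$ is onto because $\cQ$ is projective, which proves (b).
\end{proof}

\begin{lem}\label{lem:J}
The generators $\tau_j$ have $\Gamma$-degree $0$. They can be chosen so that Theorem \ref{thm:schur} holds and there are isomorphisms $J_\gamma:\cP\otimes\gamma\to\cP$ $(\gamma\in X)$ of $\Gamma$-degree $0$ with the following properties.
\begin{enumerate}[\rm(a)]
\item Conjugation by $J_\gamma$ is the automorphism $\alpha_\gamma$ of $\HH$ which is given on $\cO(T)$ by the action of $\gamma$ on $T$ and which permutes the $\tau_j$ according to $w_\gamma$.
\item For $\delta\in X^L$ we have $J_\delta=I_P^G(b_\delta)$ and $J_\gamma J_\delta J_\gamma^{-1}=I_P^G(b_\gamma b_\delta b_\gamma^{-1})$.
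\item $J_\gamma J_\delta=\kappa(\gamma,\delta)^{-1}J_{\gamma\delta}$ for a $2$-cocycle $\kappa$ with values in the units of $\cO(T/W)$ of $\Gamma$-degree $0$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $\omega=\rho^{\otimes e}$, and let $b:\cP_\rho\otimes\gamma\to\cP_\rho$ be an isomorphism. We claim that $b^{\times e}$ commutes with $\tau_j$.

The geometric lemma gives a two-step filtration of the Jacquet module of $\cP_\rho\times\cP_\rho$. The element $(\varpi,\varpi^{-1})$ acts on the two steps by $(x_1/x_2)^N$ and $(x_2/x_1)^N$, for some $N\neq0$. After inverting the difference, the filtration splits uniquely. Projection onto the step of the open cell gives, by Frobenius reciprocity, the standard intertwining operator. It is nonzero, and its construction uses only the exchange of the two tensor factors and elements of reduced norm $1$. So it commutes with $b\times b$ and preserves the gradings. Let $a_j$ be the operator which it induces in positions $j,j+1$.

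In the localized algebra $R(T)\rtimes W$ of $\HH$, the elements $a$ with $a\varphi=s_j(\varphi)a$ for all $\varphi\in R(T)$ form a line over $R(T)$. Therefore
\[
\tau_j=\frac{q^f-1}{1-x_j/x_{j+1}}+\varphi\,a_j\qquad\text{for some }\varphi\in R(T).
\]
By (T1), $\tau_j$ has $\Z$-degree $0$, so $\varphi$ is a rational function of the ratios of the coordinates. These ratios have $\Gamma$-degree $0$. They commute with $b^{\times e}$, which multiplies all coordinates by the same scalar. This proves the claim, and shows that $\tau_j$ has $\Gamma$-degree $0$.

In general, choose the generators for one index $i$ in each $X$-orbit, and transport them to the other indices by operators $b_{\gamma,i}^{\times e_i}$. Theorem \ref{thm:schur} is preserved, since twisting is an equivalence of categories. By the claim, every $b_{\gamma,i}^{\times e_i}$ now carries generators to generators. Define $J_\gamma$ by applying these operators to $I_{P\cap M}^M(\cP_L)$, then translating by $\dot w_\gamma$, and then applying the isomorphism $j$ of Lemma \ref{lem:ind}. If $w_\gamma=1$, omit the last two operations. Parts (a) and (b) follow from the naturality of $j$. By (a), the automorphism $J_\gamma J_\delta J_{\gamma\delta}^{-1}$ of $\cP$ is central in $\HH$, which gives (c).
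\end{proof}

Thus $\HH$, $\TT$ and $S$ are $\Gamma$-graded and carry an action $\alpha$ of $X$. Together these form an action of the finite group scheme $\bX=X\times\operatorname{Spec}R[\Gamma]$. Let $B$ be an $\cO(T/W)$-algebra with a compatible action of $\bX$. We define $B\rtimes_\kappa\bX$ by adjoining elements $u_\gamma$ $(\gamma\in X)$ and orthogonal idempotents $p_c$ $(c\in\Gamma)$, subject to $u_1=\sum p_c=1$ and
\[
u_\gamma b=\alpha_\gamma(b)u_\gamma,\quad u_\gamma u_\delta=\kappa(\gamma,\delta)u_{\gamma\delta},\quad bp_c=p_{c+\deg b}\,b,\quad u_\gamma p_c=p_cu_\gamma
\]
for homogeneous $b\in B$.

\section{Stratified equivalences for Schur algebras}\label{sec:strat}

We use the definitions of \cite{ABPS2}, over $R$. Let $k$ be a finitely generated commutative $R$-algebra. (In \cite{ABPS2} it is reduced, which can be achieved by replacing it with a polynomial ring that maps onto it.) A $k$-algebra has finite type if it is a finite $k$-module. A morphism $\phi:B\to B'$ of such algebras is \emph{spectrum preserving} if the preimage of each primitive ideal of $B'$ lies in a unique primitive ideal of $B$, and this defines a bijection of primitive ideal spaces. \emph{Stratified equivalence} is generated by two moves:
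\begin{itemize}
\item a morphism which respects finite filtrations by ideals and is spectrum preserving on each layer;
\item a change of finite type $k$-structure on a unital algebra $B$, within a family given by a homomorphism $k\to Z(B)[\zeta^{\pm1}]$.
\end{itemize}
Morita equivalent unital $k$-algebras are stratified equivalent, through their linking algebra.

\begin{lem}\label{lem:idem}
Let $\phi=(\phi_a):B\to\bigoplus_{a=0}^NB'_a$ be a morphism of unital finite type algebras, and let $\epsilon_0,\dots,\epsilon_N$ be idempotents of $B$ with sum $1$. Let $B^{>a}$ be the ideal generated by the $\epsilon_b$ with $b>a$, and put $\epsilon'_a=\phi_a(\epsilon_a)$. Suppose that $\phi_a$ kills $B^{>a}$, that $\epsilon'_a$ generates $B'_a$ as an ideal, and that $\phi_a$ induces an isomorphism
\[
\epsilon_a(B/B^{>a})\epsilon_a\cong\epsilon'_aB'_a\epsilon'_a .
\]
Then $\phi$ is spectrum preserving with respect to the filtrations $(B^{>a})_a$ and $(\bigoplus_{b>a}B'_b)_a$.
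\end{lem}

\begin{proof}
The simple modules of $B^{>a-1}/B^{>a}$ are the simple $B/B^{>a}$-modules not killed by $\epsilon_a$. Multiplication by $\epsilon_a$ puts them in bijection with the simple modules of the corner algebra, and the same holds for $B'_a$. For a simple $B'_a$-module $V$, the corner module $\epsilon'_aV$ is simple. So exactly one composition factor of $V|_B$ is not killed by $\epsilon_a$, namely the one that corresponds to $V$.
\end{proof}

Next we make $Y=T\q W$ into an affine variety. For $\lambda=(\lambda_i)$, attach a coordinate $z\in R^\times$ to each column of each $\lambda_i$. Let $Y_\lambda$ be the quotient of this torus by the permutations of columns of equal length within each $\lambda_i$. For $\zeta\in R^\times$ define a finite morphism $\pr_\zeta:Y_\lambda\to T/W$, by replacing the coordinate $z$ of a column of length $h$ in $\lambda_i$ with the string
\[
z\zeta^{f_i(h-1)},\ z\zeta^{f_i(h-3)},\ \dots,\ z\zeta^{f_i(1-h)} .
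\]
A point of $\bigsqcup_\lambda Y_\lambda$ in $\pr_1^{-1}(Wt)$ amounts to a partition of the multiplicity of each coordinate value of $t$, that is, to an irreducible complex character of $W_t$. Thus $Y=\bigsqcup_\lambda Y_\lambda$, and $\pr_1$ is the standard projection. Note that $\pr_\zeta^*$ is independent of $\zeta$ on the units of $\cO(T/W)$, in particular on $\varpi$ and $\kappa$. The action of $X$ and the $\Gamma$-grading are defined on $\cO(Y)$ by letting $z$ transform like $x_{ij}$.

Let $S_\zeta$ be the algebra $S$ with parameters $\zeta^{2f_i}$, so that $S=S_{\sqrt q}$. Let $1_\lambda\in S_\zeta$ be the projection onto $c_\lambda\HH$ and let $w_\lambda$ be the longest element of the Young subgroup. Put $\epsilon_a=\sum1_\lambda$, summed over the $\lambda$ with length $l(w_\lambda)=a$.

\begin{prop}\label{prop:cells}
There is an $\bX$-equivariant isomorphism
\[
\epsilon_a(S_\zeta/S_\zeta^{>a})\epsilon_a\cong\bigoplus\nolimits_{l(w_\lambda)=a}\cO(Y_\lambda),
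\]
under which $\cO(T/W)$ acts through $\pr_\zeta^*$. For $l(w_\lambda)=a$, the right $\cO(Y_\lambda)$-module $(S_\zeta/S_\zeta^{>a})1_\lambda$ is free of finite rank.
\end{prop}

\begin{proof}
We treat a single factor $\GL_e$, over $\cA=\Z[v^{\pm1}]$ and with parameter $v^2$. All ideals below are spanned by subsets of a basis, so the general case follows by specializing $v\mapsto\zeta^{f_i}$ and taking tensor products. The first half of the proof is the known cell theory of affine $q$-Schur algebras \cite{McG,CuW}.

Let $C_w$, $w\in\Z^e\rtimes S_e$, be the Kazhdan--Lusztig basis with $C_{w_\lambda}=v^{-l(w_\lambda)}c_\lambda$. Write $C_xC_y=\sum h_{x,y,w}C_w$, and let $\mathbf a$ be Lusztig's function. The $h_{x,y,w}$ are invariant under $v\mapsto v^{-1}$ and have degree at most $\mathbf a(w)$. Their coefficients in degree $\mathbf a(w)$ are the structure constants of the asymptotic ring, with basis $(t_w)$ \cite{Lus}. Each two-sided cell contains exactly one $w_\lambda$, and $\mathbf a(w_\lambda)=l(w_\lambda)$.

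The main theorem of \cite{Xi} identifies the asymptotic ring of the cell of $w_\lambda$ with a matrix ring over the representation ring $\mathcal R_\lambda$ of $\prod_h\GL_{r_h}(\C)$, where $r_h$ is the number of columns of $\lambda$ of length $h$. Rows and columns of the matrices are the right and left cells. The $t_w$ are the matrices whose only nonzero entry is an irreducible representation.

The space $1_\mu S1_\nu$ has a basis $\theta_w:C_{w_\nu}\mapsto C_w$, indexed by the $w$ that are longest in their $(S_\mu,S_\nu)$-double coset \cite{Gre}. If $C_{w_\lambda}^2=p_\lambda C_{w_\lambda}$, then
\[
\theta_x\theta_y=\sum\nolimits_wp_\lambda^{-1}h_{x,y,w}\,\theta_w\qquad(\theta_x\in1_\mu S1_\lambda,\ \theta_y\in1_\lambda S1_\nu).
\]
Let $a=l(w_\lambda)$ and let $I$ be the ideal spanned by the $\theta_w$ with $\mathbf a(w)>a$. The Laurent polynomial $p_\lambda$ is monic of degree $a$ and invariant under $v\mapsto v^{-1}$. So for $\mathbf a(w)=a$ the coefficient above is invariant and of degree $\le0$, hence constant. Thus, modulo $I$, the product $\theta_x\theta_y$ is computed like $t_xt_y$.

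If $\theta_w\in S1_\lambda$, then $w\le_Lw_\lambda$. So $\theta_w$ lies in $I$ unless $w$ is in the left cell of $w_\lambda$. Left descent sets are constant on right cells, and right descent sets on left cells. It follows that $1_\mu(S/I)1_\lambda$ is a sum of full matrix entries in the column of $w_\lambda$. It is therefore free over
\[
B_\lambda:=1_\lambda(S/I)1_\lambda\cong\mathcal R_\lambda\otimes\cA,
\]
and it vanishes if $\mu\neq\lambda$ and $l(w_\mu)=a$. Moreover every $t_w$ in the cell of $w_\lambda$ is a product $t_xt_y$, with $x$ in the column and $y$ in the row of $w_\lambda$. Hence $\theta_w\in S1_\lambda S+I$, and descending induction on $a$ gives $I=S^{>a}$.

It remains to identify $B_\lambda$ as an algebra over $Z=\cA[x_1^{\pm1},\dots,x_e^{\pm1}]^{S_e}$. Let $h_1,\dots,h_r$ be the column lengths of $\lambda$. Let $\cO\subset\cA[z_1^{\pm1},\dots,z_r^{\pm1}]$ be the ring of invariants that defines $Y_\lambda$, and let $\psi:Z\to\cO$ be given by the strings $z_jv^{h_j-1},\dots,z_jv^{1-h_j}$. The ring $\cO$ is finite over $\psi(Z)$. For generic complex $v$ and $z$, the union of the strings determines the strings. So $\cO$ is the normalization of $\psi(Z)$.

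Over $\mathbb Q(v,z)$, let $N$ be the $\HH$-module induced from the characters $\tau\mapsto-1$ of the affine Hecke algebras of the $\GL_{h_j}$, with these strings as weights. The space $1_\mu(\TT\otimes_\HH N)=c_\mu N$ has dimension equal to the number of $0$--$1$ matrices with margins $\mu$ and $(h_j)$. This is $1$ for $\mu=\lambda$. It is $0$ unless $\lambda$ dominates $\mu$, and in that case $l(w_\mu)\le a$. Hence $S^{>a}$ kills $\TT\otimes_\HH N$, and the action on the line $c_\lambda N$ is a homomorphism $\beta:B_\lambda\to\mathbb Q(v,z)$ which extends $\psi$.

The composition factors of $N$ do not depend on the order of the strings, so $\beta$ has symmetric values. As $B_\lambda$ is finite over $Z$, we obtain $\psi(Z)\subset\beta(B_\lambda)\subset\cO$. The ring $B_\lambda$ is a normal domain of the same Krull dimension $r+2$ as $\psi(Z)$. So $\beta$ is injective and its image is $\cO$. Finally, $\beta$ respects the grading in which the $x_j$ and $z_j$ have degree $1$, because a grading extends in only one way to the normalization. The action of $\bX$ is built from these gradings and from permutations of the tensor factors, so equivariance follows.
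\end{proof}

\begin{thm}\label{thm:strat}
Let $\zeta\in R^\times$, and let $\cO(T/W)$ act on $\cO(Y)$ through the standard projection.
\begin{enumerate}[\rm(a)]
\item $S_\zeta$ is stratified equivalent to $\cO(Y)$, over $\cO(T/W)$.
\item $S_\zeta^1\rtimes_\kappa\bX$ is stratified equivalent to $\cO(Y)^1\rtimes_\kappa\bX$, over the ring of $\bX$-invariants in $\cO(T/W)^1$.
\end{enumerate}
In both cases a simple module $N$ corresponds to $\epsilon_aN$, where $a$ is maximal with $\epsilon_aN\neq0$.
\end{thm}

\begin{proof}
Put
\[
S'_a=\bigoplus\nolimits_{l(w_\lambda)=a}\End_{\cO(Y_\lambda)}\big((S_\zeta/S_\zeta^{>a})1_\lambda\big).
\]
By Proposition \ref{prop:cells} this is a sum of matrix algebras over the $\cO(Y_\lambda)$, and $S_\zeta\to\bigoplus_aS'_a$ satisfies the hypotheses of Lemma \ref{lem:idem}. The $\epsilon_a$ are $\bX$-invariant. So the hypotheses persist when we divide by $\varpi-1$ and form the crossed products. In each case the target is Morita equivalent to the sum of the corner algebras, which is $\cO(Y)$, respectively $\cO(Y)^1\rtimes_\kappa\bX$. Lastly, the family $\pr_\zeta^*$ is a variation of $k$-structure which leads to $\pr_1^*$.
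\end{proof}

If $\ell\nmid|W|$, then for $\zeta=1$ the module $\TT$ is a projective generator of $\cO(T)\rtimes W$. So that algebra is equivariantly Morita equivalent to $S_\zeta$ with $\zeta=1$. This justifies the second comment in the Introduction.

\section{Extended quotients for $\GL_m(D)$}\label{sec:GL}

Let $y\in Y_\lambda$ lie above $t\in T$. Since the $\Z$-degree of $x_{ij}$ divides $f_i$, multiplying that coordinate by $\sqrt q^{\,f_i}$ amounts to twisting by an integral power $\nu_i$ of the character $\sqrt q^{\,\val}$. Let $\xi_y$ be the character of $L$ whose components along a column of length $h$ of $\lambda_i$ are $\nu_i^{h-1},\nu_i^{h-3},\dots,\nu_i^{1-h}$. Then
\[
\pr_{\sqrt q}(y)=W(\omega_t\otimes\xi_y).
\]
For each $i$, the product of the $e_i$ corresponding components of $\xi_y$ is trivial. In particular $\xi_y$ is trivial on the centre of $G$.

\begin{thm}\label{thm:GL}
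Over the centre $k$ of $A$, the algebras $A$ and $\cO(Y)$ are stratified equivalent. The representation $\pi_y$ attached to $y$ has supercuspidal support $\omega_t\otimes\xi_y$.
\end{thm}

\begin{proof}
The ring $k$ is the centre of $\Rep^\fs(G)$, so it acts on $\cP$ through the centre $\cO(T/W)$ of $\HH$. As $\cP$ is finitely generated, (P3) shows that $\cP^K$, and hence $\cO(T/W)$, is a finite $k$-module. By Theorem \ref{thm:schur}, the map $A\to\bar A$ is spectrum preserving and $\bar A$ is Morita equivalent to $S$. Now apply Theorem \ref{thm:strat}(a).

The ring $\cO(T/W)\subset\bar A$ acts on $\pi_y^K$ through $\pr_{\sqrt q}(y)$, and on every subquotient of $I_P^G(\omega_{t'})^K=\cP^K\otimes_{\cO(T)}R_{t'}$ through $Wt'$. This determines the supercuspidal support.
\end{proof}

This proves Theorem \ref{thm:A} for $G$.

\section{Twisted extended quotients for $\SL_m(D)$}\label{sec:SL}

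Let $\Irr^\fs(G^\sharp)$ be the set of constituents of the restrictions of the $\pi\in\Irr^\fs(G)$. We take $K=1+\mathfrak P^j$, where $\mathfrak P$ is the radical of the standard Iwahori order and $j$ is so large that Theorem \ref{thm:schur} applies and $X$ is trivial on $K$.

The algebra $\cH(G,K)^1$ is graded by the finite group $C=F^\times/\varpi^{n\Z}\Nrd(K)$. It has units in every degree, since $\Nrd$ maps the normalizer of $K$ onto $F^\times$. The diagonal part of $K$ has the same reduced norms as $K$, and it is normalized by all monomial matrices. So the Iwahori--Bruhat decomposition gives $\Nrd(K\cap gKg^{-1})=\Nrd(K)$ for all $g$. Hence restriction of functions identifies the degree $0$ part of $\cH(G,K)^1$ with $\cH(G^\sharp,K^\sharp)$.

The grading by the prime-to-$\ell$ part of $C$ is an action of $\Hom(C,R^\times)$. This action permutes the blocks, and the stabilizer of $A^1$ is $X$. The $\ell$-part $C_\ell=(\Z/n\Z)_\ell\times U$ grades each block. We put
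\begin{align*}
A^\sharp&=\{a\in(A^1)^X:a\text{ has $C_\ell$-degree }0\},\\
A^\flat&=\{a\in(A^1)^X:a\text{ has $\Gamma$-degree }0\}.
\end{align*}
Then $A^\sharp$ is a direct factor of $\cH(G^\sharp,K^\sharp)$. Its simple modules correspond bijectively to $\Irr^\fs(G^\sharp)$, because the normalizer of $K$ permutes the constituents of each $\pi|_{G^\sharp}$ transitively. As $K$ shrinks, these factors define the ideal $\cH(G^\sharp)^\fs$, which is Morita equivalent to $A^\sharp$. We work over the ring of $X$-invariants of $C_\ell$-degree $0$ in $k^1$. It is finitely generated, and $k^1$ is finite over it.

\begin{lem}\label{lem:flat}
Every simple $A^\sharp$-module occurs in a unique simple $A^\flat$-module. If $\ell\nmid\gcd(n,q-1)$ or $\ell>m$, the inclusion $A^\sharp\subset A^\flat$ is spectrum preserving.
\end{lem}

\begin{proof}
The algebra $A^\flat$ is a crossed product of $A^\sharp$ by the $\ell$-group $U_\fs$. In characteristic $\ell$, every twisted group algebra of an $\ell$-group is local with residue field $R$. Clifford theory therefore gives the first claim. It also reduces the second to showing that $U_\fs$ fixes every $\pi^\sharp\in\Irr^\fs(G^\sharp)$.

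If $\ell\nmid q-1$, then $U$ is trivial. If $\ell\nmid n$, then $U$ consists of reduced norms of central elements. So assume that $\ell>m$ and $\ell\mid q-1$. Then $\HH=\cO(T)\rtimes W$, and $|W|$ is invertible in $R$. By Theorem \ref{thm:schur}, $\cP^K$ is a Morita equivalence between $\bar A$ and $\HH$. Hence
\[
I_P^G(\omega_t)=\bigoplus\nolimits_{\varrho\in\Irr R[W_t]}\pi_\varrho^{\oplus\dim\varrho}
\]
with distinct irreducible $\pi_\varrho$, and every $\pi\in\Irr^\fs(G)$ arises in this way. By Frobenius reciprocity, $\omega_t$ occurs at least $\dim\varrho$ times in $r_P^G(\pi_\varrho)$. It occurs $|W_t|=\sum(\dim\varrho)^2$ times in $r_P^GI_P^G(\omega_t)$. So it occurs exactly $\dim\varrho$ times in $r_P^G(\pi_\varrho)$, and this number is prime to $\ell$.

Suppose that $u\in U_{\rho_i}$ moves a constituent of $\pi_\varrho|_{G^\sharp}$. There is a complex character $\chi$ of $F^\times$, of $\ell$-power order, which is trivial on the stabilizer of that constituent and satisfies $\chi(u)\neq1$. Then $\pi_\varrho$ is induced from $\ker\chi$, so $r_P^G(\pi_\varrho)$ is induced from $L\cap\ker\chi$. A representation of $L$ induced from an irreducible representation of $L\cap\ker\chi$ has isomorphic composition factors, and its length is a power of $\ell$. Therefore $\omega_t$ itself is induced from a representation $V_0\subset\omega_t$ of $L\cap\ker\chi$.

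Let $H\subset G_{m_i}^0$ be the preimage of $U_{\rho_i}$, in one factor of $L$. Then $\omega_t|_H$ is a sum of irreducible representations which remain irreducible on $G_{m_i}^{00}$. Inequivalent ones remain inequivalent, as the quotient is an $\ell$-group. So every $G_{m_i}^{00}$-stable subspace of $\omega_t$ is $H$-stable. This applies to $V_0$, and contradicts $\chi(u)\neq1$.
\end{proof}

\begin{thm}\label{thm:SL}
For every $\ell\neq p$, the algebra $A^\flat$ is stratified equivalent to $\cO(Y)^1\rtimes_\kappa\bX$. If $\ell\nmid\gcd(n,q-1)$ or $\ell>m$, then so is $\cH(G^\sharp)^\fs$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:J}, the map $A\to\bar A$ is $\bX$-equivariant. So $A^\flat$ maps onto the algebra $\bar A^\flat$ of $\bX$-invariants in $\bar A^1$, with nilpotent kernel. The bimodule $\mathcal M$ is $\Gamma$-graded. It carries the operators $\varphi\mapsto J_\gamma\circ\varphi\circ\alpha_\gamma^{-1}$, which multiply with cocycle $\kappa^{-1}$. Hence $\mathcal M\otimes_S\cdot$ is an equivalence from $S^1\rtimes_\kappa\bX$-modules to $\Gamma$-graded $X$-equivariant $\bar A^1$-modules. The latter are the graded modules for a grading of $\bar A^1$ by $\Gamma\times\Hom(X,R^\times)$, and that grading has units in every degree. Thus
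\begin{equation}\label{eq:morita}
N\longmapsto(\mathcal M\otimes_SN)_0^X
\end{equation}
is a Morita equivalence from $S^1\rtimes_\kappa\bX$ to $\bar A^\flat$. We conclude with Theorem \ref{thm:strat}(b) and Lemma \ref{lem:flat}.
\end{proof}

Let $Y^1\subset Y$ be the set of points above $T^1$. For $y\in Y^1$, let $\Gamma_y\subset\Gamma$ be the subgroup of degrees of the homogeneous functions that do not vanish at $y$. Evaluation at $y$ turns $\kappa$ into a scalar cocycle $\kappa_y$ of $X_y$.

\begin{lem}\label{lem:simple}
The simple $\cO(Y)^1\rtimes_\kappa\bX$-modules are indexed by the $X$-orbits of triples
\[
(y,E,c),\qquad y\in Y^1,\quad E\in\Irr R[X_y,\kappa_y],\quad c\in\Gamma/\Gamma_y .
\]
The simple $A^\flat$-module attached to $(y,E,c)$ is a constituent of $\pi_y^K$.
\end{lem}

\begin{proof}
The quotient of $\cO(Y)^1$ by a maximal homogeneous ideal is the group algebra of a subgroup of $\Gamma$. It is local, so it determines a point $y$. The quotient is then $R[\Gamma_y]$, via $\varphi\mapsto\varphi(y)[\deg\varphi]$. The simple graded modules are the shifts of these quotients, so they are indexed by the pairs $(y,c)$. An element $\gamma\in X$ sends $(y,c)$ to $(\gamma y,c)$, and $\kappa$ acts on that module by $\kappa_y$. Clifford theory gives the first claim.

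By Theorem \ref{thm:strat}, the corresponding simple $S^1\rtimes_\kappa\bX$-module $N$ has the simple $S$-module attached to $y$ as a composition factor. It is a quotient of the module induced from one of its simple $S$-submodules, so all its composition factors over $S$ are $X$-conjugate. The second claim now follows from \eqref{eq:morita}.
\end{proof}

We write $\ft\prec\fs$ if $\ft=[L^\sharp,\sigma]_{G^\sharp}$ for a constituent $\sigma$ of $\omega|_{L^\sharp}$. Every $\ft$ arises in this way.

\begin{thm}\label{thm:twisted}
Suppose that $\ell\nmid n$ or $\ell>m$. For every $\ft\prec\fs$, Theorem \ref{thm:SL} induces a bijection between $\Irr^\ft(G^\sharp)$ and a twisted extended quotient $(T_\ft\q W_\ft)_\natural$. The constituents of $\pi_y$ correspond to points above representations $\sigma\subset\omega_t|_{L^\sharp}$, where $y$ lies above $t$. Such a constituent has the unique supercuspidal support $\sigma\otimes\xi_y$.
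\end{thm}

For $D=F$, the uniqueness of the supercuspidal support is a theorem of Cui \cite{CuP}.

\begin{proof}
Let $\Gamma_T\subset\Gamma$ be generated by the degrees of the $x_{ij}$. Then $\Gamma_y=\Gamma_T$ for all $y$. This is clear if $\ell\nmid n$, since then $\Gamma=0$. Suppose that $\ell>m$, and that $\lambda_i$ has $r\geq1$ columns of some given length. The product of their coordinates is a unit of degree $r\deg x_{ij}$, and $r<\ell$. So $\deg x_{ij}\in\Gamma_y$.

Let $\Omega$ be the set of constituents of all the $\omega_t|_{L^\sharp}$. The arguments above apply to $L$ in place of $G$, with $\HH=S=\cO(T)$, the group $X^L$ and the operators $b_\gamma$. (For Lemma \ref{lem:flat}, use the last paragraph of its proof.) They identify $\Omega$ with the set of $X^L$-orbits of triples
\[
(t,V,c),\qquad t\in T^1,\quad V\in\Irr R[X^0,\kappa_t],\quad c\in\Gamma/\Gamma_T .
\]
Explicitly, $\omega_t$ is $\Gamma/\Gamma_T$-graded, and the triple corresponds to
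\begin{equation}\label{eq:sigma}
\sigma(t,V,c)=\big((\omega_t)_{-c}\otimes V\big)^{X^0}.
\end{equation}
The group $W\rtimes X$ acts on the triples: $W$ moves only $t$, and $\gamma$ sends $(t,V,c)$ to $(\gamma t,\gamma V,c)$, where $\gamma V$ is obtained by conjugation with $u_\gamma$. The permutations of the tensor factors of $\cP_L$ by $W$ commute with the $b_\delta$ for $\delta\in X^L$. Together with Lemma \ref{lem:J}(b), this shows that the action on $\Omega$ is conjugation by
\[
W^\sharp=\{ww_\gamma:w\in W,\ \gamma\in X\}\cong(W\rtimes X)/X^L .
\]
By (P4), $W^\sharp$ is the stabilizer of $\Omega$ in $N_G(L)/L$. Therefore
\[
(\Omega\q W^\sharp)_\natural=\bigsqcup\nolimits_{\ft\prec\fs}(T_\ft\q W_\ft)_\natural
\]
for any family $\natural$.

Fix a representative $t$ of a $W\rtimes X$-orbit in $T^1$, with isotropy group $\Delta$. The elements of $\Delta$ that preserve the positive roots of $W_t$ form a complement $X_1$ to $W_t$. It is isomorphic to the stabilizer of $Wt$ in $X$, and it permutes the symmetric factors of $W_t$. The stabilizer of $\sigma(t,V,c)$ in $W^\sharp$ is $\Delta_V/X^0$. On the other hand, the points $y$ above $Wt$ are the complex irreducible characters $\varrho$ of $W_t$, and $X_y=(X_1)_\varrho$. For each $c$, Lemma \ref{lem:cliff} now provides cocycles $\natural$ and matches the orbits of triples $(y,E,c)$ with the points of $(\Omega\q W^\sharp)_\natural$ above the $\sigma(t,V,c)$. Here $V$ is a constituent of $E|_{X^0}$. With Lemma \ref{lem:simple} we obtain a bijection
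\[
\Irr^\fs(G^\sharp)\longleftrightarrow(\Omega\q W^\sharp)_\natural .
\]

It remains to compute the supercuspidal supports. Let $\mathcal E\subset S^1\rtimes_\kappa\bX$ be generated by $\cO(T/W)$, the $u_\delta$ with $\delta\in X^0$, and the sums of the $p_c$ over the cosets of $\Gamma_T$. This algebra commutes with $S^1$ and is normalized by the $u_\gamma$. Its simple modules are the triples $(Wt',V',c')$, and their $X$-orbits form the set $\Omega/W^\sharp$.

By \eqref{eq:sigma} and Lemma \ref{lem:J}(b), the representation $I_{P^\sharp}^{G^\sharp}\sigma(t',V',c')$ corresponds under \eqref{eq:morita} to the module induced from the $S^1\mathcal E$-module $(\TT\otimes_{\cO(T)}R_{t'})\otimes V'$, placed in degree $c'$. So all its composition factors over $\mathcal E$ are $X$-conjugate to $(Wt',V',c')$.

Let $N$ be the simple module attached to $(y,E,c)$. By Proposition \ref{prop:cells}, its $\mathcal E$-submodule $\epsilon_aN$ has the composition factor $(\pr_{\sqrt q}(y),V,c)$. By (P1) and (P4), every supercuspidal support of the corresponding representation of $G^\sharp$ is conjugate to an element of $\Omega$. The previous paragraph holds for every ordering of the blocks of $L$: reordering inertially inequivalent factors does not change the induced representation, by Lemma \ref{lem:ind}. So every such support is conjugate to $\sigma(t\otimes\xi_y,V,c)$.

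Finally, the $\Z$-gradings of the factors of $\cP_L$ give an isomorphism $\cP_L\otimes\xi_y\to\cP_L$ of $\Gamma$-degree $0$. It commutes with $b_\delta=\bigotimes b_{\delta,i}^{\otimes e_i}$ for $\delta\in X^0$, because for each $i$ the components of $\xi_y$ have trivial product. Thus $\sigma(t\otimes\xi_y,V,c)=\sigma(t,V,c)\otimes\xi_y$. In particular the bijection respects the decomposition according to $\ft$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{The exceptional characteristics}\label{sec:bad}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $L=(D^\times)^m$. If $\ell\mid m$, take $e_1=m$ and $\omega=1^{\otimes m}$. Otherwise $\ell\mid d$ and $\ell<m$. In that case take $e_1=\ell$ and $\omega=1^{\otimes\ell}\otimes\rho^{\otimes(m-\ell)}$, with $\rho$ chosen as follows.

The group $D^\times$ acts on $(1+\mathfrak p_D^d)/(1+\mathfrak p_D^{d+1})\cong\mathbb F_{q^d}$ through $\mathrm{Gal}(\mathbb F_{q^d}/\mathbb F_q)$, with kernel $\val^{-1}(d\Z)$. Choose an additive character of $\mathbb F_{q^d}$ with trivial stabilizer in the Galois group. Let $\rho$ be an irreducible representation of $D^\times/\varpi^\Z$ containing it. Then $\rho$ is not a character, and its coordinate $x$ has $\Z$-degree divisible by $d$.

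In both cases the trivial character is a factor of $\omega$. So $U_\fs=U$ and $\Gamma=(\Z/n\Z)_\ell\neq0$. The group $X$ consists of unramified characters. It is cyclic and acts freely on $T^1$. Each $\omega_t|_{L^\sharp}$ is irreducible. Thus there is a single $\ft\prec\fs$, with $T_\ft=T^1/X$ and $W_\ft=W$. By (P1) and (P4), the supercuspidal support of a constituent of $\pi_y$ is the restriction of $\omega_t\otimes\xi_y$.

Let $y_0$ be the point above $\omega$ for which all columns have length $1$. The functions on its component are generated by the elementary symmetric polynomials in each group of coordinates, and the inverses of the top ones. In the first group, the $j$-th polynomial has degree $\pm j$, and its value at $y_0$ is a multiple of $\binom{e_1}{j}$. This is zero unless $\ell\mid j$. In the second group all degrees are divisible by $\ell$. Hence
\begin{equation}\label{eq:y0}
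\Gamma_{y_0}\subset\ell\Gamma\neq\Gamma .
\end{equation}

Suppose that $\natural$, $\Xi$ and a bijection as in the theorem exist. Since $\sqrt q$ has finite order in $R^\times$, we may enlarge $\Xi$ so that it is $W$-stable and contains the restrictions of all the $\xi_y$. Put $\Sigma=\omega|_{L^\sharp}\otimes\Xi$, a finite $W$-stable subset of $T_\ft$. Let $Y_\Sigma\subset Y^1$ be the set of points above it. The bijection matches the representations with supercuspidal support in $\Sigma$ with $(\Sigma\q W)_\natural$. So there are at most $|\Sigma\q W|$ of them.

The groups $X_y$ are cyclic, so each $R[X_y,\kappa_y]$ has $|X_y|$ simple modules. By Lemmas \ref{lem:flat} and \ref{lem:simple} and by \eqref{eq:y0}, the number of these representations is at least
\[
\sum_{y\in Y_\Sigma/X}|X_y|\,[\Gamma:\Gamma_y]\ >\sum_{y\in Y_\Sigma/X}|X_y|\ =\ |\Sigma\q W| .
\]
The last equality is Lemma \ref{lem:cliff} with $X^0=1$ and the trivial cocycle. This is a contradiction.
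\end{proof}

\begin{ex}\rm
Let $G^\sharp=\SL_\ell(F)$ with $\ell\nmid q-1$, and let $\omega$ be the trivial character of the diagonal torus. Then $X=1$ and $\Gamma=\Z/\ell\Z$, so $\bX=\mu_\ell$. The points of $Y$ above $\omega$ are the partitions of $\ell$. At $y_0$ we have $\Gamma_{y_0}=0$, because $(z-1)^\ell=z^\ell-1$, and at the other points $\Gamma_y=\Gamma$. By Theorem \ref{thm:SL} and Lemma \ref{lem:simple}, $\pi_{y_0}$ splits into $\ell$ inequivalent representations of $G^\sharp$, while each of the other points contributes one.

For $\SL_2(F)$ and $\ell=2$, the algebra $A^\flat$ has three simple modules above $\omega$, against two points in the extended quotient. The group itself has five \cite{HV}: the trivial representation and a cuspidal packet of size four. So the hypothesis in the second assertion of Lemma \ref{lem:flat} cannot be dropped.
\end{ex}

\appendix
\section{Twisted extended quotients in characteristic $\ell$}

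Let a finite group $W$ act on a set $\Omega$. Choose a point $\sigma$ in each orbit and a $2$-cocycle $\natural_\sigma$ of $W_\sigma$ with values in $\C^\times$. We put
\[
(\Omega\q W)_\natural=\bigsqcup\nolimits_{\sigma\in\Omega/W}\Irr\C[W_\sigma,\natural_\sigma].
\]
After transporting the cocycles along the orbits, this is the twisted extended quotient of \cite[Appendix]{ABPS1}. The twisted group algebras are taken over $\C$ even if $\Omega$ is a variety over $R$. The fibre above $\sigma$ is counted by the $\natural_\sigma$-regular conjugacy classes of $W_\sigma$. So it is never larger than the fibre of the untwisted quotient $\Omega\q W$.

\begin{lem}\label{lem:cliff}
Let $\Delta=W_0\rtimes X_1$, where $W_0$ is a product of symmetric groups and $X_1$ is a finite abelian group, of order invertible in $R$, which permutes the factors. Let $X^0\subset X_1$ act trivially on $W_0$, and let $\kappa$ be an $R^\times$-valued $2$-cocycle of $X_1$. There are $2$-cocycles $\natural_V$ and a bijection
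\[
\bigsqcup_{\varrho\in\Irr\C[W_0]/X_1}\Irr R[(X_1)_\varrho,\kappa]\ \longleftrightarrow\bigsqcup_{V\in\Irr R[X^0,\kappa]/X_1}\Irr\C[\Delta_V/X^0,\natural_V].
\]
It sends $(\varrho,E)$ into the term indexed by the constituents $V$ of $E|_{X^0}$. If $X^0$ and $\kappa$ are trivial, then so is $\natural$.
\end{lem}

\begin{proof}
After changing $\kappa$ by a coboundary, its values are $|X_1|$-th roots of unity. We identify these with the complex ones. Since $|X_1|$ is invertible in $R$, the simple $\kappa$-twisted modules of its subgroups over $R$ and over $\C$ correspond, compatibly with restriction and conjugation. Inflate $\kappa$ to $\Delta$. We claim that both sides equal $\Irr\C[\Delta,\kappa]$.

Each $\varrho$ extends to its stabilizer in $\Delta$, by permutation of tensor factors. So Clifford theory for the normal subgroup $W_0$ gives the left hand side, and $(\varrho,E)$ corresponds to the module induced from $\varrho\otimes E$. Clifford theory for the normal subgroup $X^0$ gives the right hand side and defines the $\natural_V$. The last two assertions follow from this construction.
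\end{proof}

\end{document}
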